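\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}_g}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf Step #1.}}

\begin{document}

\title[A short proof of the vortex motion laws]{A Short Proof of the Motion Laws for Ginzburg-Landau and Gross-Pitaevskii Vortices on Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

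\begin{abstract}
We give a short proof of the motion laws of Chen and Sternberg. On a closed, simply connected surface, as $\e\to0$, the vortices of the Ginzburg-Landau heat flow follow the gradient flow of the renormalized energy, and those of the Gross-Pitaevskii equation follow its Hamiltonian flow. Both laws come from one argument, based on a test function that travels with the vortex and whose covariant Hessian vanishes there. No parabolic regularity estimate uniform in $\e$ is needed, and all the vortex estimates used are proved in full.
\end{abstract}

\maketitle

\section{Introduction}

Ginzburg-Landau vortices with small cores move like point particles. This has been known in the plane since the 1990s, and Chen and Sternberg \cite{CS} gave the corresponding laws on a curved surface. Their derivation draws on two separate bodies of planar theory, one for each type of dynamics. The purpose of this article is to obtain both laws directly.

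Let $(\M,g)$ be a smooth, closed, simply connected surface. For $u:\M\to\C$ set
\[
E_\e(u)=\int_\M e_\e(u)\,dv_g,\qquad e_\e(u)=\frac{|\nabla_gu|^2}{2}+\frac{(1-|u|^2)^2}{4\e^2}.
\]
The two evolutions in question are the heat flow, written on the time scale on which its vortices move,
\begin{equation}\label{heat}
\frac{1}{|\ln\e|}\,u_t=\Delta_gu+\frac{u}{\e^2}(1-|u|^2),
\end{equation}
and the Gross-Pitaevskii equation
\begin{equation}\label{GP}
iu_t=\Delta_gu+\frac{u}{\e^2}(1-|u|^2).
\end{equation}

In flat geometry the limit $\e\to0$ is governed by the renormalized energy of \cite{BBH}. The law for \eqref{heat} is due to Lin \cite{L} and Jerrard and Soner \cite{JS1}, with later extensions in \cite{BOS,Se}. The law for \eqref{GP} is due to Colliander and Jerrard \cite{CJ1,CJ} and Lin and Xin \cite{LX}, and was made quantitative in \cite{JSp}. Flows that mix the two are treated in \cite{M,KMMS}.

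To state the laws on $\M$, identify $\M$ conformally with $\C\cup\{\infty\}$, so that $g=e^{2f}|dz|^2$. Fix degrees $d_1,\dots,d_n\in\{\pm1\}$ with sum zero. The renormalized energy of distinct points $\bb=(b_1,\dots,b_n)$ is \cite{B}
\begin{equation}\label{W}
W(\bb)=\pi\sum_kf(b_k)-\pi\sum_{k\ne l}d_kd_l\ln|b_k-b_l|.
\end{equation}
Theorems 3.5 and 4.4 of \cite{CS} say that, until they first collide, the vortices of \eqref{heat} obey
\begin{equation}\label{ode1}
\dot a_k=-\frac1\pi(\nabla_g)_{a_k}W(\ba),
\end{equation}
and those of \eqref{GP} obey
\begin{equation}\label{ode2}
d_k\dot a_k=-\frac1\pi(\nabla_g^\perp)_{a_k}W(\ba).
\end{equation}
The initial energy may exceed its least possible value by $O(1)$ in the first case and by $o(1)$ in the second.

For the heat flow, \cite{CS} uses a Bochner formula to carry over the regularity theorem of \cite{JS1}, and quotes the existence of limiting vortex paths together with strong convergence away from them. For \eqref{GP} it quotes from \cite{CJ} a second theorem on limiting paths and a coercivity theorem. The force is then computed separately for each flow. A related heat flow, for tangent vector fields with energy excess $o(1)$, is treated in \cite{CaS} by combining the $\Gamma$-expansion of \cite{IJ}, a product estimate, and the scheme of \cite{SS}.

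None of these results is used here. Apart from textbook analysis, we take for granted only the well-posedness of the equations for fixed $\e$, and the existence of the core energy constant \eqref{gamma}, which enters the hypothesis for \eqref{GP}. The main simplification is to test both equations with a function that near a vortex at $p$ equals
\[
A\cdot\big[(z-p)+\partial f(p)(z-p)^2\big],\qquad A\in\C.
\]
Its covariant Hessian vanishes at $p$. As a result the core contributes nothing in the limit, the velocity bound needed for compactness is immediate, and the force is a single residue.

In Section 3 we locate the vortices of a fixed map. The method is the ball construction of Jerrard \cite{J} and Sandier \cite{Sa}, with a Jacobian estimate in the manner of \cite{JS2,SS2}. The outcome, Proposition \ref{loc}, is a version of the structure theorem of \cite{CJ}. Wirtinger's inequality and a suitable level set of $|u|$ keep its proof short.

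In Section 4 we compute the force and prove a convergence criterion, Proposition \ref{crit}, which does not refer to either equation. The use of the Hopf differential follows \cite{BBH,BOS,M}. Averaging the current in time and comparing with the ODE by Gronwall's inequality are ideas of \cite{CJ1,CJ}.

In Section 5 we check the criterion for the heat flow and obtain Theorem \ref{thmheat}. As in \cite{L,Se}, the flow is viewed at almost every time as an elliptic equation with a small right-hand side. In Section 6 we check it for \eqref{GP} and obtain Theorem \ref{thmGP}. This requires a lower bound of the type found in \cite{CJ,LX}, which we prove by using a rational function as the coordinate near each vortex. The two theorems contain those of \cite{CS}; see Remarks \ref{cmp1} and \ref{cmp2}. The further results of \cite{CS} about the round sphere are not discussed.

\section{Notation}

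Integrals with no measure indicated are taken with respect to $dv_g$, and over $\M$ if no domain is shown. The closed geodesic ball is $B_r(x)$. In the chart $z=x_1+ix_2$ we regard tangent vectors as complex numbers and write
\[
A\cdot B=\re(\bar AB),\quad \partial=\tfrac12(\partial_1-i\partial_2),\quad
\nabla_g=e^{-2f}\nabla,\quad\nabla_g^\perp=-i\nabla_g .
\]
The last convention is that of \cite{CS}. We put $L=|\ln\e|$ and
\[
V(u)=\frac{(1-|u|^2)^2}{4\e^2},\qquad F(u)=\Delta_gu+\frac{u}{\e^2}(1-|u|^2).
\]
The current $j(u)=(iu)\cdot\nabla_gu$ and the Jacobian $J(u)=e^{-2f}\det\nabla u$ satisfy
\begin{equation}\label{jJ}
\dv j(u)=(iu)\cdot F(u),\qquad \int\phi\,J(u)=\frac12\int\langle j(u),\nabla_g^\perp\phi\rangle_g .
\end{equation}
Functions are identified with measures through $dv_g$. For a measure $\mu$, let $\|\mu\|$ be the supremum of $\int\phi\,d\mu$ over $1$-Lipschitz functions with $|\phi|\le1$.

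A \emph{configuration} is an $n$-tuple $\bb$ of distinct points. We associate with it
\[
\nu_\bb=\pi\sum_kd_k\delta_{b_k},\qquad \dist_\bb(x)=\min_k\dist(x,b_k),
\]
\[
Q(z)=\prod_k(z-b_k)^{d_k},\qquad H_\bb=\frac{Q}{|Q|}.
\]
Near $b_k$ the function $w_k=Q^{d_k}$ is a conformal coordinate. Write $g=\lambda_k^2|dw_k|^2$ there. Then $\lambda_k(b_k)=e^{f(b_k)}\prod_{l\ne k}|b_k-b_l|^{-d_kd_l}$, so
\begin{equation}\label{Wlam}
W(\bb)=\pi\sum_k\ln\lambda_k(b_k).
\end{equation}
A M\"obius change of chart multiplies $Q$ by a constant. This does not alter \eqref{Wlam}, because $\sum d_k=0$. We may therefore place $\infty$ wherever we like.

Since $\M$ is simply connected, every smooth vector field has the form $Y=\nabla_g\alpha+\nabla_g^\perp\beta$, with $\alpha,\beta$ of mean zero. From \eqref{jJ} and $j(H_\bb)=-\nabla_g^\perp\ln|Q|$ we get
\begin{equation}\label{hodge}
\int\langle j(u)-j(H_\bb),Y\rangle_g=-\int\alpha\,(iu)\cdot F(u)+2\int\beta\,\big(J(u)-\nu_\bb\big).
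\end{equation}

For fixed $\e$, both equations are globally well posed in $H^1(\M)$, and smooth data give smooth solutions. This is classical for \eqref{heat}; see \cite{BGT} for \eqref{GP}. By continuous dependence, $H^1$ data can be replaced with smooth data while changing $e_\e(u)$ and $J(u)$ by at most $\e$ in $L^1(\M)$ on a given interval $[0,T]$. It is thus enough to treat smooth solutions. Throughout, $\e$ is small and constants $C$ do not depend on $\e$.

\section{Locating the Vortices on a 2-Manifold}

In this section $u:\M\to\C$ is smooth and, for a fixed $K$,
\begin{equation}\label{EK}
E_\e(u)\le n\pi L+K .
\end{equation}
Fix $r_0\le1$, smaller than the injectivity radius, such that geodesic circles of radius $r\le r_0$ have length at most $2\pi(r+r^2)$. For a ball $B$, let $c_B$ be its center, $r_B$ its radius, and $d_B$ the degree of $u$ on $\partial B$.

\begin{lem}\label{balls}
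There is a set $Z\supset\{|u|\le\frac12\}$ with the following property. Put $m=\int_Ze_\e(u)$ and $r_1=C_1\e(1+m)^2$, where $C_1$ is a suitable constant. For each $r\in[r_1,r_0]$, the set $Z$ is covered by a finite family $\cB_r$ of disjoint balls with $\sum r_B\le r$, such that
\begin{gather}
\int_{B\setminus Z}e_\e(u)\ge\pi|d_B|\ln\frac r{r_1}\quad\text{for }B\in\cB_r,\label{b1}\\
\Big\|J(u)-\pi\sum_{B\in\cB_r}d_B\delta_{c_B}\Big\|\le CrL .\label{b2}
\end{gather}
If $r<r'$, each ball of $\cB_r$ lies in a ball of $\cB_{r'}$, and the degrees add.
\end{lem}

\begin{proof}
Write $\rho=|u|$, $e=e_\e(u)$ and $\tilde\jmath=j(u)/\max(\rho^2,\frac14)$. Then
\begin{equation}\label{jt}
|\tilde\jmath-j(u)|\le2|1-\rho^2||\nabla_gu|\le4\e e .
\end{equation}
Let $\tilde J$ be half the curl of $\tilde\jmath$. It equals $4J(u)$ on $\{\rho<\frac12\}$ and vanishes a.e.\ elsewhere, so $|\tilde J|\le4e$. If $r_B\le r_0$ and $\rho>\frac12$ on $\partial B$, the circulation of $\tilde\jmath$ around $\partial B$ is $2\pi d_B$, and hence $\int_B\tilde J=\pi d_B$. The circulation of $j(u)$ does not change when a constant is subtracted from $u$. By Wirtinger's inequality its modulus is therefore at most $2(r_B+r_B^2)\int_{\partial B}e\,d\ell$. Together with \eqref{jt} this gives
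\begin{equation}\label{circle}
\pi|d_B|\le(h_B+h_B^2)\int_{\partial B}e\,d\ell,\qquad h_B:=r_B+2\e|d_B| .
\end{equation}

\step1 We choose $Z$ and a first cover. Let $m(s)=\int_{\{\rho\le s\}}e$. Since $|\nabla_g\rho|\le C\e e$ where $\rho\le\frac34$, the coarea formula shows that $\{\rho=s\}$ has length at most $C\e m'(s)$ for a.e.\ $s\in(\frac12,\frac34)$. Also $\int m'(1+m)^{-2}ds\le1$. So there is a regular value $s\in(\frac12,\frac34)$ for which this length is at most $C\e(1+m(s))^2$. Take $Z=\{\rho\le s\}$.

Cover each curve of $\partial Z$ by a ball whose radius is the length of the curve. Two balls that meet lie in one ball whose radius is the sum of theirs. Merge in this way until the balls are disjoint. Their complement is connected, misses $\partial Z$, and has nearly full area, whereas $Z$ has area $O(\e^2L)$. Hence the balls cover $Z$. Since $\pi\sum|d_B|\le\int|\tilde J|\le4m$, the sum $h=\sum h_B$ is at most $r_1/2$ if $C_1$ is large.

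\step2 Now expand each ball about its center at the rate $dr_B/dt=h_B+h_B^2$, merging whenever balls touch. In a merger both radii and degrees add, so $h$ does not increase. Between mergers $dh/dt\le h+h^2$. Thus $h/(1+h)\le\frac12r_1\exp t$, and so $h\le r$ up to the time $t=\ln(r/r_1)$. Let $\cB_r$ be the family at that time.

The inequality $\int_{B\setminus Z}e\ge\pi|d_B|t$ holds at $t=0$. It persists during expansion by \eqref{circle}, and through mergers by the triangle inequality. This proves \eqref{b1}. Finally, $\|J(u)-\tilde J\|\le C\e L$ by \eqref{jt}, and moving the mass of $\tilde J$ to the centers of the balls costs at most $r\int|\tilde J|\le CrL$. This proves \eqref{b2}.
\end{proof}

\begin{prop}\label{loc}
Let $0<R\le r_0$ and let the points of $\ba$ be at least $8R$ apart. Suppose that \eqref{EK} holds and $\|J(u)-\nu_\ba\|\le R$. Then there is a configuration $\xi$ with $\xi_k\in B_R(a_k)$ such that
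\begin{equation}\label{l1}
\begin{gathered}
\|J(u)-\nu_\xi\|\le CL^{-2},\qquad \Big\|e_\e(u)-\pi L\sum_k\delta_{\xi_k}\Big\|\le C,\\
\int\dist_\xi^{1/2}e_\e(u)\le C,
\end{gathered}
\end{equation}
and
\begin{equation}\label{l2}
\int_{\{\dist_\xi>r\}}e_\e(u)\le n\pi|\ln r|+C\qquad\text{for }L^{-2}\le r\le R .
\end{equation}
The constant $C$ and the required smallness of $\e$ depend only on $\M,n,K,R$.
\end{prop}

\begin{proof}
Consider the family $\cB_{L^{-3}}$. As $r_1\le C\e L^2$, \eqref{b1} and \eqref{EK} give $\sum|d_B|\le n$. Test \eqref{b2} and the hypothesis with $\phi=(R-\dist(\cdot,a_k))_+$. This yields $|\sum d_B\phi(c_B)-d_kR|<R$. So some ball centered in $B_R(a_k)$ has a degree of the same sign as $d_k$; call its center $\xi_k$. These $n$ balls must have degrees exactly $d_k$, and all the others degree zero. The first estimate in \eqref{l1} is now \eqref{b2}.

For $L^{-2}\le r\le R$, the ball of $\cB_{r/2}$ containing $\xi_k$ lies in $B_r(\xi_k)$ and has degree $d_k$. Therefore
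\begin{equation}\label{l3}
\int_{B_r(\xi_k)\setminus Z}e_\e(u)\ge\pi L-\pi|\ln r|-2\pi\ln(1+m)-C .
\end{equation}
Take $r=R$, sum over $k$, and add the energy $m$ of $Z$. By \eqref{EK} we obtain $m\le2n\pi\ln(1+m)+C$, so $m\le C$. Now \eqref{l3} and \eqref{EK} give \eqref{l2}.

Integrate \eqref{l2} against $r^{-1/2}dr$, using \eqref{EK} for $r<L^{-2}$. This gives the third estimate in \eqref{l1}. The second follows from the third, because each $B_R(\xi_k)$ carries energy $\pi L+O(1)$ and the rest of $\M$ carries $O(1)$.
\end{proof}

\begin{rk}\label{weak}
The bound $\sum|d_B|\le n$ used only \eqref{EK}. So under \eqref{EK}, $J(u)$ is within $CL^{-2}$ of a measure of mass at most $n\pi$. Consequently, if $J(u^\e)\to\nu_\bb$ as distributions, then $\|J(u^\e)-\nu_\bb\|\to0$.
\end{rk}

\begin{defi}
A sequence $u^\e$, $\e\to0$, \emph{concentrates at} $\bb$ if it satisfies \eqref{EK} and $\|J(u^\e)-\nu_\bb\|\to0$. Its \emph{defect} is
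\[
\sup_{r>0}\ \limsup_{\e\to0}\int_{\{\dist_\bb>r\}}e_\e(u^\e/H_\bb).
\]
\end{defi}

For such a sequence $\xi\to\bb$, so \eqref{l2} gives, for all small $r$,
\begin{equation}\label{outer}
\limsup_{\e\to0}\int_{\{\dist_\bb>r\}}e_\e(u^\e)\le n\pi|\ln r|+C .
\end{equation}

\section{The Force on a Vortex}

For a vector field $X$ with compact support in the chart, let $\partial_Xu$ be the derivative of $u$ along $X$, and set
\[
\cS(u,X)=-\int F(u)\cdot\partial_Xu,\qquad \omega(u)=4\,\partial u\,\partial\bar u .
\]
Since $\Delta_gu\,dv_g=\Delta u\,dx$, integration by parts gives the usual stress identity
\begin{align}
\cS(u,X)&=\int\sum_{k,l}\Big(\partial_ku\cdot\partial_lu-\tfrac12|\nabla u|^2\delta_{kl}\Big)\partial_kX^l\,dx-\int V(u)\dv X\notag\\
&=\re\int\omega(u)\,\bar\partial X\,dx-\int V(u)\dv X .\label{stress}
\end{align}

\begin{lem}\label{force}
Let $\bb$ be a configuration in $\C$. Let $\chi\in C_c^\infty(\C)$ equal $1$ near $b_k$ and vanish near the other $b_l$. For $A,\kappa\in\C$ put
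\begin{equation}\label{eta}
\eta(z)=\chi(z)\,A\cdot\big[(z-b_k)+\partial f(b_k)(z-b_k)^2\big],\qquad X=\kappa\nabla_g\eta .
\end{equation}
Then
\begin{gather}
|\bar\partial X|+|\dv X|\le C\dist_\bb,\label{f1}\\
\re\int\omega(H_\bb)\,\bar\partial X\,dx=-A\cdot\big(\bar\kappa\,(\nabla_g)_{b_k}W(\bb)\big).\label{f2}
\end{gather}
\end{lem}

\begin{proof}
Near $b_k$ we have
\[
e^{2f}X=\kappa A\,\big(1+2\bar\partial f(b_k)(\bar z-\bar b_k)\big).
\]
This is antiholomorphic, so $\dv X=0$ and $\partial X=-2X\partial f$ near $b_k$. Applying $\bar\partial$ at $b_k$ gives $\bar\partial X(b_k)=0$. This proves \eqref{f1}, and shows that the integral in \eqref{f2} converges absolutely. Next,
\[
\omega(H_\bb)=-\Big(\frac{Q'}{Q}\Big)^2=-\frac1{(z-b_k)^2}-\frac{2c}{z-b_k}+O(1),\qquad c=\sum_{l\ne k}\frac{d_kd_l}{b_k-b_l},
\]
and this function is holomorphic on the support of $X$ except at $b_k$. By Stokes' theorem,
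\begin{align*}
\int\omega(H_\bb)\,\bar\partial X\,dx&=-\lim_{r\to0}\frac1{2i}\oint_{|z-b_k|=r}\omega(H_\bb)X\,dz\\
&=\pi(\partial X+2cX)(b_k)=-2\pi\big(\partial f(b_k)-c\big)X(b_k).
\end{align*}
By \eqref{W}, $\pi(\partial f(b_k)-c)=\partial W/\partial b_k$. The real part is thus $-\nabla_{b_k}W\cdot X(b_k)$, and $X(b_k)=e^{-2f(b_k)}\kappa A$.
\end{proof}

\begin{rk}
The test functions in \cite{CS} are affine in $z$ on a disc around the vortex, and that disc is left out of the stress integrals. Where $\nabla f\neq0$, however, the covariant Hessian of an affine function does not vanish, and the disc carries energy of order $L$. Its contribution therefore needs an estimate. Here the quadratic term in \eqref{eta} provides one, through \eqref{f1}.
\end{rk}

We now describe the setting common to both flows. Fix complex numbers $\kappa_k$ of modulus one and a path of configurations solving
\begin{equation}\label{ode}
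\pi\dot a_k=-\bar\kappa_k(\nabla_g)_{a_k}W(\ba),\qquad 0\le t\le T .
\end{equation}
This is \eqref{ode1} if $\kappa_k=1$, and \eqref{ode2} if $\kappa_k=id_k$. Place $\infty$ off the curves $a_k$. Choose cutoffs $\chi_k(z,t)=\chi_0(z-a_k(t))$ with disjoint supports at each time. Then choose $R\le r_0$ so that $\chi_k(\cdot,t)=1$ on $B_{4R}(a_k(t))$ for all $k$ and $t$.

Let $u^\e$ be smooth on $\M\times[0,T]$. Assume that \eqref{EK} holds at each time and that $J(u^\e(0))\to\nu_{\ba(0)}$ as distributions. By Remark \ref{weak} there is a largest $\tau_\e\le T$ such that
\[
\|J(u^\e(t))-\nu_{\ba(t)}\|\le R\quad\text{on }[0,\tau_\e].
\]
On this interval define the vortex centers by
\[
p_k^\e(t)=\frac{d_k}\pi\int z\,\chi_k\,J(u^\e(t)),
\]
and keep them constant afterwards. They lie within $CL^{-2}$ of the points $\xi_k$ of Proposition \ref{loc}. Hence on $[0,\tau_\e]$ we have $p^\e_k\in B_{2R}(a_k)$ and
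\begin{equation}\label{p}
\begin{gathered}
\|J(u^\e)-\nu_{\bp^\e}\|\le CL^{-2},\qquad \Big\|e_\e(u^\e)-\pi L\sum_k\delta_{p^\e_k}\Big\|\le C,\\
\int\dist_{\bp^\e}^{1/2}e_\e(u^\e)\le C .
\end{gathered}
\end{equation}
Given $k$ and $A$, let $\eta^\e(\cdot,t)$ be the function \eqref{eta} with $\chi=\chi_k(\cdot,t)$ and $\bb=\bp^\e(t)$. For these functions the constant in \eqref{f1} is uniform in $\e$ and $t\le\tau_\e$.

\begin{prop}\label{crit}
In this setting, assume the following.

\smallskip\noindent{\rm(i)} For each $k$ and $A$, uniformly for $t\in[0,\tau_\e]$,
\[
\pi A\cdot\big(p^\e_k(t)-p^\e_k(0)\big)=\int_0^t\cS(u^\e,\kappa_k\nabla_g\eta^\e)\,ds+o(1).
\]
{\rm(ii)} Every sequence $\e\to0$ with $\tau_\e\to\tau$ and $\bp^\e\to\bb$ uniformly has a subsequence with two properties: $(iu^\e)\cdot F(u^\e)\to0$ as distributions on $\M\times(0,\tau)$, and for a.e.\ $t<\tau$ the sequence $u^\e(t)$, which concentrates at $\bb(t)$, has defect at most $C|\ba(t)-\bb(t)|$.

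\smallskip\noindent Then, as $\e\to0$,
\begin{equation}\label{conv}
\sup_{0\le t\le T}\Big(\|J(u^\e(t))-\nu_{\ba(t)}\|+\Big\|\frac{e_\e(u^\e(t))}{|\ln\e|}-\pi\sum_k\delta_{a_k(t)}\Big\|\Big)\to0 .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{stress}, \eqref{f1} and \eqref{p}, the integrand in (i) is bounded. So the paths $\bp^\e$ are within $o(1)$ of uniformly Lipschitz paths. From any sequence $\e\to0$ we can therefore extract one along which $\tau_\e\to\tau$, $\bp^\e\to\bb$ uniformly, and the properties in (ii) hold. The path $\bb$ is Lipschitz and $\bb(0)=\ba(0)$.

\step1 We pass to the limit in (i), using \eqref{stress}. Fix $t<\tau$ and a small $r>0$. The fields $X^\e=\kappa_k\nabla_g\eta^\e$ converge in $C^1(\M)$, uniformly on $[0,t]$, to the field $X$ built in the same way from $\bb$. By \eqref{f1} and \eqref{p}, the region $\{\dist_\bb\le r\}$ contributes at most $C\sqrt r$ to \eqref{stress} when $\e$ is small. On
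\[
U=\{(x,s):0<s<t,\ \dist_{\bb(s)}(x)>r\}
\]
the energy at each time is at most $C/\sqrt r$, so there we may replace $X^\e$ by $X$.

Write $H=H_{\bb(s)}$ and $v=u^\e/H$. Then $V(u^\e)=V(v)$ and
\[
\omega(u^\e)=|u^\e|^2\omega(H)+4\bar H\partial H\,(v\partial\bar v-\bar v\partial v)+\omega(v).
\]
The first term converges to $\omega(H)$, since $|u^\e|^2\to1$ in $L^2$. The second is linear in $j(v)=j(u^\e)-|u^\e|^2j(H)$. This field is bounded in $L^{4/3}(U)$, and by \eqref{hodge} and (ii) it tends to zero as a distribution, hence weakly. The terms containing $\omega(v)$ and $V(v)$ contribute at most $C\iint_Ue_\e(v)$, with $C$ independent of $r$. As $e_\e(v)$ has bounded integral on each time slice of $U$, Fatou's lemma and (ii) give
\[
\limsup_{\e\to0}\iint_Ue_\e(v)\le C\int_0^t|\ba-\bb|\,ds .
\]
Let $\e\to0$ and then $r\to0$. By \eqref{f2}, applied with $A=1$ and $A=i$,
\[
\Big|\pi\big(b_k(t)-b_k(0)\big)+\int_0^t\bar\kappa_k(\nabla_g)_{b_k}W(\bb)\,ds\Big|\le C\int_0^t|\ba-\bb|\,ds .
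\]

\step2 Since $b_k\in B_{2R}(a_k)$, both $\ba$ and $\bb$ stay in a compact set of configurations, on which $W$ and its gradient are Lipschitz. Subtracting \eqref{ode} gives $|\ba(t)-\bb(t)|\le C\int_0^t|\ba-\bb|\,ds$. Hence $\bb=\ba$ on $[0,\tau]$. By \eqref{p}, the convergence \eqref{conv} holds with $\tau_\e$ in place of $T$. If $\tau_\e<T$, however, the first norm in \eqref{conv} equals $R$ at $t=\tau_\e$. So $\tau_\e=T$ for small $\e$. The original sequence was arbitrary, and \eqref{conv} follows.
\end{proof}

\section{Motion Law for the Heat Flow on a 2-Manifold}

Equation \eqref{heat} reads $u_t=LF(u)$. Since $\partial_te_\e(u)=\dv(u_t\cdot\nabla_gu)-u_t\cdot F(u)$, its solutions satisfy
\begin{equation}\label{diss}
\frac d{dt}E_\e(u)=-L\int|F(u)|^2
\end{equation}
and, for smooth $\zeta(z,t)$ with compact support in the chart,
\begin{equation}\label{id1}
\frac d{dt}\int\zeta\,\frac{e_\e(u)}L=\int\zeta_t\,\frac{e_\e(u)}L+\cS(u,\nabla_g\zeta)-\int\zeta|F(u)|^2 .
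\end{equation}
The next lemma takes the place of parabolic regularity.

\begin{lem}\label{nodefect}
If $u^\e$ concentrates at $\bb$ and $F(u^\e)\to0$ in $L^2(\M)$, then the defect is zero.
\end{lem}

\begin{proof}
We work on a small closed ball $B$ containing no $b_k$. By \eqref{outer} the energy is bounded on a neighborhood of $B$.

First we show that $|u^\e|\to1$ uniformly on $B$. Let $x_\e\in B$ and $U_\e(y)=u^\e(\exp_{x_\e}(\e y))$. These maps are bounded in $H^1_{loc}(\C)$, hence in $L^6_{loc}$. In the rescaled metrics, which converge smoothly to the flat one, $\Delta U_\e+U_\e(1-|U_\e|^2)\to0$ in $L^2_{loc}$. So $U_\e$ is bounded in $H^2_{loc}$, and a subsequence converges locally uniformly to a finite-energy solution of $\Delta U+U(1-|U|^2)=0$ on $\C$. Apply the flat case of \eqref{stress} to $U$ with $X=y\chi_0(y/\Lambda)$, and let $\Lambda\to\infty$. This is Pohozaev's argument (cf.\ \cite{BMR}), and it gives $\int(1-|U|^2)^2dy=0$. Thus $|u^\e(x_\e)|\to1$.

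On $B$ we can now write $u^\e=c\rho e^{i\varphi}H_\bb$, where $\rho=|u^\e|$, $c$ is a constant of modulus one, and $\int_B\varphi=0$. The current $j(u^\e)=\rho^2(j(H_\bb)+\nabla_g\varphi)$ is bounded in $L^2(B)$, and by \eqref{hodge} it converges weakly to $j(H_\bb)$. Hence $\varphi\to0$ weakly in $H^1(B)$ and strongly in $L^2(B)$. With $F=F(u^\e)$ we have
\begin{gather*}
\Delta_g\rho+\e^{-2}\rho(1-\rho^2)=\rho\,|j(H_\bb)+\nabla_g\varphi|^2+F\cdot u^\e/\rho,\\
\dv j(u^\e)=(iu^\e)\cdot F .
\end{gather*}
Let $\chi\ge0$ be a cutoff supported in the interior of $B$. Multiply these equations by $\chi(1-\rho)$ and $\chi\varphi$ respectively, and integrate:
\begin{gather*}
\int\chi\Big(|\nabla_g\rho|^2+\frac{\rho(1-\rho^2)^2}{(1+\rho)\e^2}\Big)\le C\sup_B|1-\rho|,\\
\int\chi\rho^2|\nabla_g\varphi|^2\le-\int\chi\rho^2\langle j(H_\bb),\nabla_g\varphi\rangle_g+C\|\varphi\|_{L^2(B)} .
\end{gather*}
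Both right-hand sides tend to zero, so $\int\chi\,e_\e(\rho e^{i\varphi})\to0$. A finite covering of $\{\dist_\bb\ge r\}$ completes the proof.
\end{proof}

\begin{thm}\label{thmheat}
Let $\ba$ solve \eqref{ode1} without collisions on $[0,T]$. Let $u^\e$ solve \eqref{heat} with data $u_0^\e\in H^1(\M)$ such that $J(u_0^\e)\to\nu_{\ba(0)}$ as distributions and, for some $K$,
\[
E_\e(u_0^\e)\le n\pi|\ln\e|+K .
\]
Then the Jacobian and the energy of $u^\e(t)$ concentrate at $\ba(t)$, in the sense of \eqref{conv}.
\end{thm}

\begin{proof}
We apply Proposition \ref{crit} with $\kappa_k=1$. By \eqref{diss}, the bound \eqref{EK} holds at all times. By \eqref{p}, $E_\e(u^\e(\tau_\e))\ge n\pi L-C$. Hence
\begin{equation}\label{small}
\int_0^{\tau_\e}\|F(u^\e)\|_{L^2}^2\,dt\le C/L .
\end{equation}
This gives the first property in (ii). Along a subsequence it also gives $\|F(u^\e(t))\|_{L^2}\to0$ for a.e.\ $t<\tau$, and at such times the defect is zero by Lemma \ref{nodefect}.

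For (i), integrate \eqref{id1} with $\zeta=\chi_k\,A\cdot z$. As $\zeta_t$ vanishes at every $p_l^\e$, \eqref{p} and \eqref{small} yield
\[
\pi A\cdot\big(p_k^\e(t)-p_k^\e(0)\big)=\int_0^t\cS(u^\e,\nabla_g\zeta)\,ds+O(1/L).
\]
The field $\nabla_g\zeta-\nabla_g\eta^\e$ is uniformly Lipschitz and vanishes at every $p^\e_l$. By the definition of $\cS$ and \eqref{p},
\[
|\cS(u^\e,\nabla_g\zeta-\nabla_g\eta^\e)|\le C\int|F(u^\e)|\,|\nabla_gu^\e|\dist_{\bp^\e}\le C\|F(u^\e)\|_{L^2}.
\]
The time integral of this tends to zero by \eqref{small}, which proves (i).
\end{proof}

\begin{rk}\label{cmp1}
The data in \cite[Theorem 3.5]{CS} satisfy \eqref{EK} and have exactly $n$ zeros, of degrees $d_k$, converging to the points $a_k(0)$. Each $d_B$ in Lemma \ref{balls} is then the sum of the degrees of the zeros in $B$. So \eqref{b2} with $r=L^{-3}$ gives $J(u_0^\e)\to\nu_{\ba(0)}$, and Theorem \ref{thmheat} applies. The pointwise bounds on the data assumed in \cite{CS} are not needed. Since $T$ may be any time before the first collision, \eqref{conv} identifies the limiting vortex paths with the smooth solution of \eqref{ode1} up to that collision.
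\end{rk}

\section{Motion Law for the Gross-Pitaevskii Flow on a 2-Manifold}

Equation \eqref{GP} reads $iu_t=F(u)$. It conserves $E_\e$, and
\begin{equation}\label{mass}
(iu)\cdot F(u)=\tfrac12\partial_t(|u|^2-1).
\end{equation}
Moreover $\partial_tj(u)=2(iu_t)\cdot\nabla_gu+\nabla_g((iu)\cdot u_t)$. By \eqref{jJ}, for smooth $\zeta(z,t)$ with compact support in the chart,
\begin{equation}\label{id2}
\frac d{dt}\int\zeta\,J(u)=\int\zeta_t\,J(u)+\cS(u,i\nabla_g\zeta).
\end{equation}

Let $I(\e)$ be the least Ginzburg-Landau energy on the flat unit disc among maps equal to $z$ on the boundary. The core energy of \cite{BBH} is the finite limit
\begin{equation}\label{gamma}
\gamma=\lim_{\e\to0}\big(I(\e)-\pi|\ln\e|\big).
\end{equation}

\begin{lem}\label{coer}
If $u^\e$ concentrates at $\bb$, then its defect is at most
\[
\limsup_{\e\to0}\big(E_\e(u^\e)-n\pi L\big)-n\gamma-W(\bb).
\]
\end{lem}

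\begin{proof}
Write $u=u^\e$, $H=H_\bb$ and $v=u/H$. For small $s$, the complement of $\Omega_s=\{s<|Q|<1/s\}$ consists of $n$ discs $D_k(s)$. On $D_k(s)$ the coordinate $w=w_k$ ranges over $\{|w|\le s\}$, and $H=(w/|w|)^{d_k}$ exactly. Fix a small $\sigma>0$ and put $\theta=|\ln\sigma|^{-1/2}$. Below, $C$ is independent of $\sigma$, and $o(1)$ refers to $\e\to0$ and is uniform for $s\in[\sigma^2,\sigma]$.

\step1 We compute the energy in $\Omega_s$. Let $\Phi_s$ be $\ln|Q|$ truncated at $\pm|\ln s|$. It equals $d_k\ln s$ on $D_k(s)$, so \eqref{jJ} gives
\[
\int_{\Omega_s}\langle j(u),j(H)\rangle_g=-2\int\Phi_sJ(u)=2n\pi|\ln s|+o(1).
\]
The conformal map $Q$ covers the annulus $\{s<|y|<1/s\}$ exactly $n/2$ times, so $\int_{\Omega_s}|j(H)|^2=2n\pi|\ln s|$. Since
\[
e_\e(u)=e_\e(v)+\langle j(u),j(H)\rangle_g-\tfrac12|u|^2|j(H)|^2,
\]
we conclude that
\begin{equation}\label{split}
\int_{\Omega_s}e_\e(u)=\int_{\Omega_s}e_\e(v)+n\pi|\ln s|+o(1).
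\end{equation}

\step2 We bound the energy in the discs from below. As $\dist_\bb>s/C$ on $\Omega_s$, \eqref{outer} and \eqref{split} give $\int_{\Omega_{\sigma^2}}e_\e(v)\le C$ for small $\e$. Averaging with respect to $ds/s$, we find $s=s_\e\in[\sigma^2,\sigma]$ such that, in each of the coordinates $w=w_k$,
\begin{equation}\label{good}
s\int_{|w|=s}\Big(|\nabla_wv|^2+\frac{(1-|v|^2)^2}{\e^2}\Big)|dw|\le C\theta^2 .
\end{equation}
Fix $k$. By \eqref{good}, on this circle $v$ is within $C\theta$ of a constant of modulus one. Rotating $u$, we may take the constant to be $1$. Then $v=e^\psi$ on the circle, with $\psi$ complex and $|\psi|\le C\theta$.

Extend $u|_{D_k(s)}$ to the annulus $s\le|w|\le2s$ by $He^{\tilde\psi}$, where
\[
\tilde\psi(w)=(2-|w|/s)\,\psi(sw/|w|).
\]
By \eqref{good}, $\nabla\tilde\psi$ has $L^2$ norm at most $C\theta$. Also $|e^{\tilde\psi(w)}|$ lies between $1$ and $|v(sw/|w|)|$, so the potential energy in the annulus is at most $C\theta^2$. The total energy in the annulus is therefore at most $\pi\ln2+C\theta$.

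The extended map equals $(w/|w|)^{d_k}$ on $|w|=2s$. Let $\lambda$ be the minimum of $\lambda_k$ on $D_k(2\sigma)$, so that $\lambda=\lambda_k(b_k)+O(\sigma)$. By scaling, and conjugation if $d_k=-1$, the extended map has energy at least $I(\e/(2s\lambda))$. Thus \eqref{gamma} gives
\[
\int_{D_k(s)}e_\e(u)\ge\pi L-\pi|\ln s|+\pi\ln\lambda_k(b_k)+\gamma-C\theta-o(1).
\]
Adding these bounds to \eqref{split} and using \eqref{Wlam}, we obtain
\[
\int_{\Omega_\sigma}e_\e(v)\le E_\e(u)-n\pi L-n\gamma-W(\bb)+C\theta+o(1).
\]
Let $\e\to0$ and then $\sigma\to0$.
\end{proof}

\begin{thm}\label{thmGP}
Let $\ba$ solve \eqref{ode2} without collisions on $[0,T]$. Let $u^\e$ solve \eqref{GP} with data $u_0^\e\in H^1(\M)$ such that $J(u_0^\e)\to\nu_{\ba(0)}$ as distributions and
\begin{equation}\label{aem}
E_\e(u_0^\e)\le n\pi|\ln\e|+n\gamma+W(\ba(0))+o(1).
\end{equation}
Then the Jacobian and the energy of $u^\e(t)$ concentrate at $\ba(t)$, in the sense of \eqref{conv}.
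\end{thm}

\begin{proof}
We apply Proposition \ref{crit} with $\kappa_k=id_k$. Conservation of energy gives \eqref{EK} at all times. In particular $|u^\e|^2\to1$ in $L^2$, so \eqref{mass} gives the first property in (ii). The flow \eqref{ode2} conserves $W$. By Lemma \ref{coer} and \eqref{aem}, the defect of $u^\e(t)$ is therefore at most
\[
W(\ba(t))-W(\bb(t))\le C|\ba(t)-\bb(t)| .
\]

It remains to prove (i). From \eqref{id2} with $\zeta=\chi_k\,A\cdot z$, together with \eqref{stress} and \eqref{EK}, we get the crude bound $|\dot p^\e_k|\le CL$. So $\partial_t\eta^\e$ is $O(L)$ in $C^1(\M)$. It equals $-A\cdot\dot p_k^\e$ at $p_k^\e$ and vanishes at the other $p_l^\e$, while $\eta^\e$ itself vanishes at all of these points. The first estimate in \eqref{p} now gives
\[
\int\eta^\e J(u^\e)=O(L^{-2}),\qquad\int\partial_t\eta^\e\,J(u^\e)=-\pi d_kA\cdot\dot p^\e_k+O(L^{-1}).
\]
Insert these in \eqref{id2} with $\zeta=\eta^\e$, integrate in time, and multiply by $d_k$. The result is (i).
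\end{proof}

\begin{rk}\label{cmp2}
Condition \eqref{aem} is almost minimality in the sense of \cite{CJ1,CJ}. In \cite{CS} it is printed without the term $n\gamma$. That version implies \eqref{aem}, because $\gamma\ge0$. Indeed, for small $\e$ the minimizer defining $I(\e)$ has the form $\rho(|z|)z/|z|$, by \cite[Theorem 10.2]{PR}. Minimizing $\rho^2/(2|z|^2)+(1-\rho^2)^2/(4\e^2)$ pointwise gives $1/(4\e^2)$ for $|z|\le\e$, and $1/(2|z|^2)-\e^2/(4|z|^4)$ for $|z|\ge\e$. Integration yields $I(\e)\ge\pi|\ln\e|$. So Theorem \ref{thmGP} contains \cite[Theorem 4.4]{CS} under either reading.
\end{rk}

\end{document}
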